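# Nonlinear Relaxation of the Two-dimensional Kinetic Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the linear relaxation time of the critical two-dimensional Ising model controls the relaxation from every initial state, with no loss in the exponent. The relaxation time is $O(L^z)$ under all boundary conditions if and only if the excess free energy per spin is $O(t^{-2/z})$, uniformly in the initial state. The magnetization is then $O(t^{-1/(8z)})$, and the time-averaged deviation of the energy is $O(t^{-1/z})$. This holds for Glauber and damped Metropolis dynamics with any order of updates.

---

The dynamical critical exponent $z$ is defined by relaxation close to equilibrium, but it is often measured far from equilibrium. Linke, Heermann, Altevogt and Siegert [1] followed the decay of the ordered state at $T_c$ and obtained $z=2.16\pm0.005$ from the scaling assumptions

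$$M(t)\sim t^{-1/(8z)},\qquad E(t)-E_c\sim t^{-1/z}. \tag{1}$$

Later work on the linear relaxation time gave $z=2.1667(5)$ [2]. Published rigorous bounds are $2\le z<\infty$ [3,4].

This note does not improve the numerical value or these bounds. It proves the upper bounds in (1), with $z$ the linear exponent and for arbitrary initial states. For the free energy it also proves a converse. The matching lower bounds in (1) are not proved.

We consider spins $s_x=\pm1$ on the square lattice with the critical Gibbs measure

$$\mu(s)\propto\exp\Big(K\sum_{\langle xy\rangle}s_xs_y\Big),\qquad K=\tfrac12\log(1+\sqrt2).$$

A *domain of size $L$* is either the $L\times L$ torus ($L\ge4$) or a rectangle with longer side $L$ and arbitrary fixed boundary spins $\pm1$. Distances are taken in the maximum norm. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$.

An update $P_x$ flips $s_x$ with probability $w(k)$, where $k=s_x\sum_{y\sim x}s_y$. We require $w(k)=e^{-2Kk}w(-k)$ and $0<w<1$. Two examples are

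- **Glauber:** $w(k)=1/(1+e^{2Kk})$;
- **damped Metropolis:** $w(k)=q\min\{1,e^{-2Kk}\}$, with $0<q<1$.

A unit of time is a sweep that updates each site once. The order is fixed but arbitrary, so the Glauber dynamics with typewriter update of [1] is included. Constants $c,C>0$ never depend on the domain, the order or the initial state.

For a set $V$ of sites, let $\mu_V$ be the conditional expectation given the spins outside $V$. Put

$$\operatorname{Var}_Vg=\|g-\mu_Vg\|^2,\qquad \operatorname{Ent}_Vf=\mu\Big(f\log\frac f{\mu_Vf}\Big),\qquad \mathcal E(g)=\sum_x\operatorname{Var}_xg .$$

We omit $V$ when it is the whole domain. Let $\tau(L)$ and $\Gamma(L)$ be the smallest constants such that

$$\operatorname{Var}g\le\tau(L)\,\mathcal E(g),\qquad \operatorname{Ent}g^2\le\Gamma(L)\,\mathcal E(g)$$

for all $g$, all rectangles of size at most $L$ and all boundary conditions. Thus $\tau(L)$ is the longest linear relaxation time of continuous-time Glauber dynamics. Lubetzky and Sly [3] proved that it grows at most polynomially.

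If $f_t$ is the density with respect to $\mu$ of the configuration after $t$ sweeps, then $H(t)=\operatorname{Ent}f_t$ is the excess free energy in units of $k_BT_c$. The mixing time $t_{\rm mix}$ is the first time at which the total variation distance to $\mu$ is at most $1/4$ for every initial state.

The idea is to cut the lattice into overlapping blocks of side about $\ell$. Although the correlation length is infinite, this costs only a bounded amount of free energy per block. The remaining free energy is dissipated in a time of order $\ell^z$.

We use the following published results, together with the FKG and Griffiths–Ginibre inequalities.

- **(F1)** [5, Theorem 1.1] For a ferromagnet on a finite graph with arbitrary fields, $\langle s_u\mid s_v=1\rangle-\langle s_u\mid s_v=-1\rangle$ is at most its value in zero field.
- **(F2)** [6] In the critical FK-Ising model, a square annulus with radii $m$ and $2m$ has no open crossing from inside to outside with probability at least $c$. This is uniform in $m$ and in the boundary conditions.
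- **(F3)** [7] $\operatorname{Ent}g^2\le\operatorname{Ent}(g-\mu g)^2+2\operatorname{Var}g$.
- **(F4)** [8,9] In a square of radius $r$ centred at $x$, with plus boundary conditions, $\langle s_x\rangle\le Cr^{-1/8}$ and $0\le\langle s_xs_y\rangle-1/\sqrt2\le C/r$ for $y\sim x$.

**Results for the free energy.** The first theorem identifies the linear exponent with two nonlinear ones, without logarithmic corrections.

**Theorem 1.** *Fix $z>0$, an update rule as above, and an order of updates in each domain. The following statements are equivalent.*

*(a) There is $C$ such that $\tau(L)\le CL^z$ for all $L$.*

*(b) There is $C$ such that $H(t)\le CL^2t^{-2/z}$ for all $t\ge1$, all domains of size $L$ and all initial states.*

*(c) There is $C$ such that $t_{\rm mix}\le CL^z$ for all domains of size $L$.*

Statement (a) involves neither the rule nor the order. Hence (b) and (c) hold for all these dynamics as soon as they hold for one. The proof uses three lemmas.

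**Lemma 1.** *Let $\pi$ be the Gibbs measure on a subset $V$ of a domain, with all other spins fixed. Let $U,U'\subset V$ be at distance at least $\ell\ge1$, and let $U$ be covered by $n\ge1$ squares of side $\ell$. Then, with an absolute constant $c_1$,*

$$e^{-c_1n}\le\rho:=\frac{\pi(s_U,s_{U'})}{\pi(s_U)\,\pi(s_{U'})}\le e^{c_1n}.$$

*Proof.* We may assume that $U$ and $U'$ are nonempty. Write $Z(a,b)=\pi(s_U=a,\,s_{U'}=b)$ and

$$F(a,b)=\log\frac{Z(a,b)\,Z(-,-)}{Z(a,-)\,Z(-,b)} .$$

Marginals of a ferromagnet satisfy the FKG lattice condition. Therefore $F$ increases in each argument, and $0\le F\le\kappa:=F(+,+)$. The identity

$$\frac1{\rho(a,b)}=\sum_{a',b'}Z(a',b')\,e^{F(a,b')+F(a',b)-F(a,b)-F(a',b')}$$

gives $|\log\rho|\le2\kappa$. It remains to show that $\kappa\le Cn$.

Contract $U$ to a vertex $u$ and $U'$ to a vertex $v$. The law of these two spins is proportional to $\exp(\kappa s_us_v/4+hs_u+h's_v)$ for some $h,h'$. Add the field $-h$ at $u$ and apply (F1), regarding the fixed spins as fields. This gives

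$$\tanh(\kappa/4)\le\langle s_us_v\rangle_0=\phi(u\leftrightarrow v),$$

where $\phi$ is the zero-field FK measure on the contracted graph.

Suppose that $\ell\ge100$, and put $m=\lfloor\ell/10\rfloor$. Every path from $U$ to $U'$ meets the set $Y$ of sites at distance $\lfloor\ell/2\rfloor$ from $U$. Cover $Y$ by at most $Cn$ squares of radius $m$ with centres in $Y$. The concentric squares of radius $2m$ avoid $U\cup U'$, so the path crosses one of the resulting annuli.

By (F2), each annulus has no open crossing with $\phi$-probability at least $c$. Missing edges only increase this probability. These events are decreasing, so the FKG inequality gives $\phi(u\not\leftrightarrow v)\ge e^{-Cn}$. For $\ell<100$ the same bound follows by closing all edges that meet $U$.

Thus $2e^{-\kappa/2}\ge1-\tanh(\kappa/4)\ge e^{-Cn}$. ∎

**Lemma 2.** *Let $\ell$ be an integer with $1\le\ell\le L/4$. On the torus of size $L$, and on every rectangle of size at most $L$,*

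$$\operatorname{Ent}g^2\le4\,\Gamma(6\ell)\,\mathcal E(g)+c_2(L/\ell)^2\,\mu(g^2), \tag{2}$$

*where $c_2$ is an absolute constant.*

*Proof.* In the setting of Lemma 1, let $\nu$ be any law of the spins in $V$. Let $D_W$ be the relative entropy of its marginal on $W$ with respect to that of $\pi$. Since mutual information is nonnegative,

$$D_V\ge D_{U\cup U'}\ge D_U+D_{U'}-\nu(\log\rho)\ge D_U+D_{U'}-c_1n .$$

Hence $D_V\le(D_V-D_U)+(D_V-D_{U'})+c_1n$. By the chain rule, the two brackets are conditional relative entropies. Taking $\nu\propto f\pi$ and averaging over the spins outside $V$, we obtain

$$\operatorname{Ent}_Vf\le\operatorname{Ent}_{V\setminus U}f+\operatorname{Ent}_{V\setminus U'}f+c_1n\,\mu(f). \tag{3}$$

Cut the domain into consecutive horizontal bands of height between $\ell$ and $2\ell$. On the torus use $4\lfloor L/(4\ell)\rfloor$ bands. On a rectangle the last band may be thinner. Number the bands modulo 4, and apply (3) with $U$ the union of the bands numbered 0 and $U'$ the union of those numbered 2. Here $n\le C(L/\ell)^2$.

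The complement of $U$ consists of strips of height at most $6\ell$, which are independent given $s_U$. The same holds for $U'$. By subadditivity of entropy for product measures, each conditional entropy on the right of (3) is at most the sum of the entropies of its strips.

There are at most $CL/\ell$ strips. In each one repeat the argument with vertical bands, now with $n\le CL/\ell$. The result is

$$\operatorname{Ent}f\le\sum_B\operatorname{Ent}_Bf+c_2(L/\ell)^2\mu(f).$$

The sets $B$ are rectangles of size at most $6\ell$, and each site lies in at most four of them. Set $f=g^2$ and use $\operatorname{Ent}_Bg^2\le\Gamma(6\ell)\sum_{x\in B}\operatorname{Var}_xg$. ∎

For the next lemma put $p=\min_k\min\{w(k),1-w(k)\}>0$. Then

$$P_x=p\,\mu_x+(1-p)\,Q_x, \tag{4}$$

where $Q_x$ is a $\mu$-reversible Markov operator that changes only $s_x$.

**Lemma 3.** *For every order of updates, $H(t)-H(t+1)\ge\frac p{85}\,\mathcal E\big(\sqrt{f_{t+1}}\big)$.*

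*Proof.* Number the sites $1,\dots,N$ in the order of the sweep. Put $u_0=f_t$ and $u_k=P_ku_{k-1}$, so that $u_N=f_{t+1}$. Let $d_k=\operatorname{Ent}_ku_{k-1}$.

We have $\mu_ku_k=\mu_ku_{k-1}$. By (4) and convexity, $\operatorname{Ent}_ku_k\le(1-p)d_k$. The chain rule therefore gives

$$H(t)-H(t+1)=\sum_k(d_k-\operatorname{Ent}_ku_k)\ge p\sum_kd_k. \tag{5}$$

The Hellinger bound $\|\sqrt u-\sqrt{\mu_ku}\|^2\le\operatorname{Ent}_ku$ also gives

$$\operatorname{Var}_k\sqrt{u_k}\le d_k,\qquad\|\sqrt{u_k}-\sqrt{u_{k-1}}\|\le2\sqrt{d_k}. \tag{6}$$

Follow the quantity $(\operatorname{Var}_x\sqrt{u_k})^{1/2}$ from the update of $x$ to the end of the sweep. By (6) it starts at no more than $\sqrt{d_x}$, and the update of a neighbour $k$ raises it by at most $2\sqrt{d_k}$.

The other updates do not raise it. To see this, let $s'$ denote the spins other than $s_x$, and write

$$\operatorname{Var}_x\sqrt u=\sum_{s'}W(s')\Big(\sqrt{u(s',+)}-\sqrt{u(s',-)}\Big)^2,\qquad W(s')=\mu(s')\,\mu(+|s')\,\mu(-|s').$$

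If $k$ is neither $x$ nor a neighbour of $x$, then $P_k$ acts on $s'$ alone and preserves $W$. The function $(\sqrt a-\sqrt b)^2$ is jointly convex, so Jensen's inequality proves the claim.

It follows that

$$\operatorname{Var}_x\sqrt{u_N}\le\Big(\sqrt{d_x}+2\sum_{k\sim x}\sqrt{d_k}\Big)^2\le17\Big(d_x+\sum_{k\sim x}d_k\Big).$$

Sum over $x$ and use (5). ∎

*Proof of Theorem 1.* **(a) implies (b).** Apply (2) to $g-\mu g$ and use (F3). This gives

$$\Gamma(L)\le4\,\Gamma(6\ell)+\big(c_2(L/\ell)^2+2\big)\,\tau(L).$$

Choose an integer $R\ge2$ with $R^z\ge8$, and take $L=6R^k$ and $\ell=R^{k-1}$. The numbers $\gamma_k=R^{-kz}\Gamma(6R^k)$ satisfy $\gamma_k\le\gamma_{k-1}/2+C$, and $\gamma_0$ is finite. Since $\Gamma$ is nondecreasing,

$$\Gamma(L)\le CL^z\qquad\text{for all }L. \tag{7}$$

We need the same bound on the torus. Make the cuts of Lemma 2 with $\ell=\lfloor L/4\rfloor$. Each cut has bounded $n$, so $\rho\ge\delta$ for an absolute constant $\delta>0$.

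The law of $(s_U,s_{U'})$ is then a mixture that gives weight $\delta$ to the product of its marginals. Functions of $s_U$ and of $s_{U'}$ therefore have correlation at most $1-\delta$. On centred functions, the sum of the two corresponding projections has norm at most $2-\delta$, which means that

$$\delta\operatorname{Var}_Vg\le\operatorname{Var}_{V\setminus U}g+\operatorname{Var}_{V\setminus U'}g .$$

Variance is also subadditive for product measures. The horizontal and vertical cuts thus give $\operatorname{Var}g\le4\delta^{-2}\tau(6\ell)\,\mathcal E(g)$. Together with (2), (7) and (F3), this yields $\operatorname{Ent}g^2\le CL^z\mathcal E(g)$ on the torus.

In every domain of size $L$ we now have, for all integers $\ell\ge1$,

$$\operatorname{Ent}g^2\le C\ell^z\,\mathcal E(g)+C(L/\ell)^2\mu(g^2).$$

For $\ell\le L/4$ this follows from (2) and (7). For larger $\ell$ the first term alone suffices. Taking $g=\sqrt{f_{t+1}}$ and using Lemma 3, we get

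$$H(t+1)-C_1(L/\ell)^2\le C_1\ell^z\big(H(t)-H(t+1)\big).$$

Each sweep therefore contracts the positive part of $H-C_1(L/\ell)^2$ by the factor $C_1\ell^z/(1+C_1\ell^z)$. With $n_\ell=\lceil3(1+C_1\ell^z)\rceil$,

$$H(t+n_\ell)\le C_1(L/\ell)^2+H(t)/8 .$$

Every initial state has $H(0)\le-\log\min_s\mu(s)\le DL^2$, and we may take $D\ge2C_1$. Put $t_0=0$ and $t_k=t_{k-1}+n_{2^k}$. Induction gives $H(t_k)\le DL^24^{-k}$, while $t_k\le C2^{kz}$. Since $H$ is nonincreasing, (b) follows.

**(b) implies (c).** At a time $t\le CL^z$ we have $H(t)\le1/8$. Pinsker's inequality then bounds the total variation distance by $1/4$.

**(c) implies (a).** Let $P$ be the transition operator of a sweep in a rectangle with $N$ sites, and put $n=4t_{\rm mix}$. The total variation distance at time $n$ is at most $1/16$. Hence $P^n-\mu$ has norm at most $1/8$ on $L^\infty$, and it has norm at most $2$ on $L^1$. By interpolation its norm on $L^2$ is at most $1/2$.

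Let $\mu g=0$ and $\|g\|=1$. Write $g_0=g$ and $g_j=P_{x_j}g_{j-1}$ for the successive factors of $P^n$, so that $g_{nN}=P^ng$. By (4),

$$\|g_{j-1}-g_j\|^2\le4\operatorname{Var}_{x_j}g_{j-1}\le\frac4p\big(\|g_{j-1}\|^2-\|g_j\|^2\big).$$

Also $\mu_{x_j}(g_{j-1}-g_j)=0$. The Cauchy–Schwarz inequality gives

$$\frac12\le\langle g,g-P^ng\rangle\le\sum_j(\operatorname{Var}_{x_j}g)^{1/2}\|g_{j-1}-g_j\|\le\Big(\frac{4n}p\,\mathcal E(g)\Big)^{1/2}.$$

Thus $\operatorname{Var}g\le(64/p)\,t_{\rm mix}\,\mathcal E(g)$, which proves (a). ∎

The general conversion of a spectral gap into a mixing time or a logarithmic Sobolev constant costs a factor $L^2$. Applied to [3], it gives $z+2$ where (c) and (7) have $z$.

The use of crossing estimates for critical block dynamics comes from [3]. Entropy factorization under strong spatial mixing, a condition that fails at $T_c$, is developed in [10,11]. Inequalities like (3), with an additive error, have been used for quantum spin chains [12,13]. Lemma 3 adapts an argument of Anshu, Arad and Vidick [14], and Blanca and Rafid [15] gave an entropy version for heat-bath sweeps. The step added here is that the additive error at $T_c$ is only $O(1)$ per block, at every scale.

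**Results for the magnetization and the energy.** On the torus put

$$m=L^{-2}\sum_xs_x,\qquad e=-L^{-2}\sum_{\langle xy\rangle}s_xs_y,\qquad E_c=-\sqrt2 .$$

Let $\langle\cdot\rangle_t$ be the expectation after $t$ sweeps, so that $M(t)=\langle m\rangle_t$ and $E(t)=\langle e\rangle_t$.

**Theorem 2.** *Let $z$ be any exponent for which $\tau(L)\le CL^z$ for all $L$. On the torus of size $L$, for every initial state, every order of updates and $2\le t\le L^z$,*

$$\langle|m|\rangle_t\le C\,t^{-1/(8z)}, \tag{8}$$

$$\langle|e-E_c|\rangle_t\le C\,t^{-1/z}\log t, \tag{9}$$

$$\frac1t\sum_{u=t+1}^{2t}|E(u)-E_c|\le C\,t^{-1/z}. \tag{10}$$

Such an exponent exists by [3]. In (8) and (9) the absolute value is inside the expectation, so these bounds also control the output of a single run.

*Proof.* We may assume that $L\ge8$. Let $O_x$ be either $s_x$, with $\Delta=1/8$, or $s_xs_{x+v}-1/\sqrt2$ for a fixed unit vector $v$, with $\Delta=1$. Let $B_r=B_r(x)$ be the square of radius $r$ centred at $x$.

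*Step 1: boundary influence.* We claim that, for all boundary spins,

$$|\mu_{B_r}O_x|\le Cr^{-\Delta}. \tag{11}$$

For the spin this follows from (F4), monotonicity and spin-flip symmetry.

For the bond, let $a_r\in[0,C/r]$ be the expectation of $O_x$ in $B_r$ with plus boundary conditions. By the Griffiths–Ginibre inequality, $G=a_r-\mu_{B_r}O_x$ is a nonnegative function of the spins in $B_{r+1}$. This gives the upper bound.

For the lower bound apply Lemma 1 with $V=B_{2r+2}$, $U=B_{r+1}$, $U'=V\setminus B_{2r+1}$, $\ell=r+1$ and $n=9$. It shows that the values of $\mu_{B_{2r+1}}G$ for any two boundary conditions differ by a factor of at most $e^{18c_1}$. For plus boundary conditions the value is $a_r-a_{2r+1}\le a_r$. Hence

$$\mu_{B_{2r+1}}O_x=a_r-\mu_{B_{2r+1}}G\ge-C/r .$$

Even radii follow by one further conditioning, and bounded radii are trivial. This proves (11).

*Step 2: decomposition into scales.* Choose a power of two $\ell$ with $1\le\ell\le L/8$ and $t^{1/z}/16\le\ell\le t^{1/z}$. Define

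$$G_{1,x}=O_x-\mu_{B_1}O_x,\qquad G_{r,x}=\mu_{B_{r/2}}O_x-\mu_{B_r}O_x\quad(r=2,4,\dots,\ell).$$

Each $G_{r,x}$ depends only on the spins in $B_r(x)$ and on its boundary. It satisfies $\mu_{B_r(x)}G_{r,x}=0$, and (11) gives $|G_{r,x}|\le b_r:=Cr^{-\Delta}$. With a bar denoting the average over $x$,

$$\Big|\,\overline O-\sum_r\overline G_r\Big|\le C\ell^{-\Delta}. \tag{12}$$

*Step 3: proof of (8) and (9).* Fix $r$. Choose a set $X$ of $n=\lfloor L/(2r+2)\rfloor^2\ge c(L/r)^2$ centres whose squares $B_r(x)$ are disjoint and nonadjacent. Put $S=\sum_{x\in X}G_{r,x}$.

Under $\mu$, given the spins outside these squares, the terms of $S$ are independent and centred. Hoeffding's lemma gives $\mu(e^{\lambda|S|})\le2e^{n\lambda^2b_r^2/2}$ for $\lambda>0$. The variational principle for entropy gives

$$\lambda\langle|S|\rangle_t\le H(t)+\log\mu(e^{\lambda|S|}).$$

Optimizing in $\lambda$, we find $\langle|S|\rangle_t\le b_r\sqrt{2n(H(t)+\log2)}$.

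Now $\overline G_r$ is the average of $S/n$ over all translates of $X$. By Theorem 1 and $t\le L^z$,

$$\langle|\overline G_r|\rangle_t\le Cr^{1-\Delta}\,\frac{\sqrt{H(t)+1}}L\le Cr^{1-\Delta}\,t^{-1/z}.$$

Insert this in (12). For $\Delta=1/8$ the sum over $r$ is geometric, and we obtain (8). For $\Delta=1$ there are $O(\log t)$ equal terms, and we obtain (9).

*Step 4: proof of (10).* Put $I(u)=L^{-2}\mathcal E(\sqrt{f_u})$ and $B=B_r(x)$. Since $\mu_BG_{r,x}=0$, Pinsker's inequality and (7) give

$$|\langle G_{r,x}\rangle_u|\le b_r\,\mu|f_u-\mu_Bf_u|\le b_r\sqrt{2\operatorname{Ent}_Bf_u}\le Cb_r\Big(r^z\sum_{y\in B}\operatorname{Var}_y\sqrt{f_u}\Big)^{1/2}.$$

Take $\Delta=1$ and average over $x$. Concavity of the square root gives $|\langle\overline G_r\rangle_u|\le Cr^{z/2}\sqrt{I(u)}$. The sum over $r$ is now geometric, so (12) yields

$$|E(u)-E_c|\le C\sqrt{t\,I(u)}+Ct^{-1/z}.$$

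By Lemma 3 and Theorem 1,

$$\sum_{u=t+1}^{2t}I(u)\le CH(t)/L^2\le Ct^{-2/z}.$$

Averaging over $u$ and applying the Cauchy–Schwarz inequality proves (10). ∎

Let $z_*=\limsup_{L\to\infty}\log\tau(L)/\log L$. Suppose that, as $L\to\infty$, the two laws (1) hold with exponents $z_{\rm Mag}$ and $z_{\rm Energy}$. Theorem 2 applies to every $z>z_*$, and so

$$z_{\rm Mag}\le z_*,\qquad z_{\rm Energy}\le z_* .$$

The values in [1,2] are consistent with equality, provided that $z_*$ agrees with the exponent for periodic boundaries, as expected. The closest earlier decay estimate known to us is due to Hu [16]. It bounds the equilibrium spin autocorrelation by $Ct^{-1/(8\eta)}$, assuming $\Gamma(L)\le CL^\eta$. Theorem 2 needs only the spectral gap, holds far from equilibrium, and has the powers predicted by scaling.

The condition $w<1$ excludes the undamped checkerboard Metropolis rule, which was also used in [1]. For arbitrary initial states the condition cannot be dropped. On an even torus, stripes of width one have zero local field at every site. Each undamped checkerboard sweep reverses all their spins, so the energy stays at $0$ forever. Relaxation of that rule from the ordered state is not settled here.
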